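\documentclass[11pt]{amsart}
\usepackage[centering,margin=2.5cm,a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\title{Kneser transversals in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k,d,\lambda$ be positive integers with $d\ge\lambda$. A \emph{Kneser transversal} of a finite set in $\R^d$ is a $(d-\lambda)$-plane meeting the convex hull of each of its $k$-subsets, and $m(k,d,\lambda)$ is the largest $n$ for which all $n$-point sets have one. We prove that, uniformly for $2\le\lambda\le d$,
$$2-\lim_{k\to\infty}\frac{m(k,d,\lambda)}{k}=\sqrt{\lambda}\,d^{-\lambda/(2\lambda-2)}$$
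up to a factor polylogarithmic in $d$. This disproves the centerflat conjecture of Bukh, Matou\v sek and Nivasch for all large $d$ and all $3\le\lambda\le d/\log^6d$.

We also show that the limit is at most $2-(\lambda-1)/d$, as conjectured by Bukh and Nivasch. In particular $m(k,d,2)=(2-1/d+o(1))k$. Finally, the stability theorem for Kneser transversals, known for $\lambda=2,3$, is extended to every codimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $k,d,\lambda$ be positive integers with $d\ge\lambda$. A \emph{Kneser transversal} of a finite set $X\subset\R^d$ is a $(d-\lambda)$-plane that meets the convex hull of every $k$-subset of $X$. It is \emph{complete} if it passes through $d-\lambda+1$ points of $X$. We write $m(k,d,\lambda)$ for the largest $n$ such that all $n$-point sets in $\R^d$ have a Kneser transversal. Arocha, Bracho, Montejano and Ram\'irez Alfons\'in \cite{ABMR} showed that
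$$d-\lambda+k+\lceil k/\lambda\rceil-1\le m(k,d,\lambda)\le d+2(k-\lambda).$$
Chappelon, Mart\'inez-Sandoval, Montejano, Montejano and Ram\'irez Alfons\'in \cite{CMMMR} proved a stability theorem for $\lambda=2,3$, which they expected to hold for all $\lambda$. They deduced that in these two codimensions the upper bound can be lowered by one when $k\ge\lambda+2$ and $2(\lambda-1)\le d\le 2(k-2)$. This leaves the coefficient of $k$ undetermined.

That coefficient is governed by depth. The \emph{depth} of a plane $L$ is the least number of points of $X$ in a closed half-space containing $L$. By separation, $L$ is a Kneser transversal exactly when its depth exceeds $|X|-k$. Let $\tau(n)$ be the largest depth that is attained by a $(d-\lambda)$-plane in every $n$-point set. Having a Kneser transversal is a closed condition on $X$, so we may allow repeated points or insist on general position without changing $\tau$. Hence $\tau(rn)\le r\tau(n)$ and $\tau(n)\le\tau(n+1)\le\tau(n)+1$. It follows that
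$$\gamma(d,\lambda):=\inf_n\frac{\tau(n)}n=\lim_{n\to\infty}\frac{\tau(n)}n,\qquad \lim_{k\to\infty}\frac{m(k,d,\lambda)}k=\frac1{1-\gamma(d,\lambda)}.$$
Put $\delta(d,\lambda)=\frac12-\gamma(d,\lambda)$. Then $2-\lim m(k,d,\lambda)/k$ lies between $2\delta$ and $4\delta$.

The \emph{centerflat conjecture} of Bukh, Matou\v sek and Nivasch \cite{BMN} predicts that
\begin{equation}\label{conj}
\gamma(d,\lambda)=\frac{d-\lambda+1}{2d-\lambda+1},\qquad\text{that is,}\qquad\lim_{k\to\infty}\frac{m(k,d,\lambda)}k=2-\frac{\lambda-1}d;
\end{equation}
see \cite{PR} for a recent mention. The case $\lambda=1$ is trivial, and $\lambda=d$ is Rado's theorem \cite{Rado}. The lower bound in \eqref{conj} is proved in \cite{BMN} for $\lambda=2$. Bukh and Nivasch \cite{BN} proved the upper bound for $\lambda=d-1$. They conjectured that their example, the stretched grid, works for all $\lambda$, and sketched an argument that they describe as incomplete. For $2\le\lambda<d$, Magazinov and P\'or \cite{MP} obtained $\gamma\ge\frac1{\lambda+1}+\frac1{3(\lambda+1)^3}$. They also noted that $\delta\to0$ as $d\to\infty$ with $\lambda$ fixed, by a theorem of Klartag \cite{Kl} which needs $d$ to be exponential in $\lambda$.

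We determine both $\delta$ and $\gamma$ up to logarithmic factors in the whole range. Throughout, $c$ and $C$ are positive absolute constants, which may change from line to line.

\begin{theorem}\label{main}
For all $2\le\lambda\le d$,
$$c\,(\log d)^{-5/2}\,\sqrt\lambda\,d^{-\lambda/(2\lambda-2)}\le\delta(d,\lambda)\le C(\log d)^{19}\,\sqrt\lambda\,d^{-\lambda/(2\lambda-2)}.$$
\end{theorem}

\begin{theorem}\label{second}
For all $1\le\lambda\le d$, with $j=d-\lambda+1$,
$$\frac{c\,j}{d\log(ed/j)}\le\gamma(d,\lambda)\le\frac j{d+j}.$$
\end{theorem}

\begin{corollary}
For each $d\ge2$ we have $m(k,d,2)=(2-1/d+o(1))k$ as $k\to\infty$. On the other hand, if $d$ is large and $3\le\lambda\le d/\log^6d$, then $\gamma(d,\lambda)$ is strictly smaller than the value in \eqref{conj}.
\end{corollary}

\begin{proof}
The first claim combines Theorem~\ref{second} with the lower bound $\gamma(d,2)\ge\frac{d-1}{2d-1}$ of \cite{BMN}. For the second, \eqref{conj} would give $\delta\le\lambda/d$. Theorem~\ref{main} gives $\delta d/\lambda\ge c\,d^{1/4}/\log^3d$ if $3\le\lambda\le\log d$, and $\delta d/\lambda\ge c\sqrt{\log d}$ if $\log d\le\lambda\le d/\log^6d$.
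\end{proof}

For instance, $\delta(d,3)=d^{-3/4+o(1)}$, whereas \eqref{conj} predicts order $1/d$. The exponent in Theorem~\ref{main} comes from the discrepancy of half-spaces in $\R^{\lambda-1}$, determined by Alexander \cite{Al} and Matou\v sek \cite{Ma}. We have not removed the logarithms, and we do not decide \eqref{conj} for lines ($\lambda=d-1\ge3$).

In Section~\ref{sec:stab} we prove stability in every codimension (Theorem~\ref{stab}). Section~\ref{sec:upper} constructs sets without deep planes and Section~\ref{sec:lower} finds deep planes; together they prove Theorems~\ref{main} and~\ref{second}. The three sections are independent. We write $\xi$ for a standard Gaussian variable and put $\varphi(s)=\E\sgn(s+\xi)$.

\section{Stability}\label{sec:stab}

Sets with algebraically independent coordinates are dense and in general position. So the following result extends \cite[Theorem 2.1]{CMMMR} to all $\lambda$.

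\begin{theorem}\label{stab}
Let $d\ge\lambda\ge2$ and $k\ge\lambda+2$. If the coordinates of a set $X$ of $n=d+2(k-\lambda)$ points in $\R^d$ are algebraically independent over $\mathbb Q$, then every Kneser transversal of $X$ is complete.
\end{theorem}

\begin{proof}
Let $L$ be a Kneser transversal and put $r=k-\lambda$. After permuting coordinates, write $x=(x',x'')\in\R^\lambda\times\R^{d-\lambda}$ and $L=\{x'=Bx''+b\}$. The vectors $y_i=x_i'-Bx_i''-b$ span $\R^\lambda$. A nonzero linear functional is positive on at most $k-1$ of them and vanishes on at most $d$.

Suppose that it vanishes on $\lambda-1$ independent vectors $y_i$. A small perturbation makes it positive on these, so it was positive on at most $r$ vectors. The same holds for its negative. As $n-d=2r$, it is positive on exactly $r$ vectors and negative on exactly $r$.

We may assume that $y_1,\dots,y_\lambda$ is a basis, with dual basis $\theta_1,\dots,\theta_\lambda$. By the above, each set $S_i=\{j>\lambda:\theta_i(y_j)\ne0\}$ has $2r-1=n-d-1$ elements. The coordinates of $X$ are polynomials in the entries of $B$, $b$, the $x_i''$ and $y_1,\dots,y_\lambda$, and in the numbers $\theta_i(y_j)$ with $j\in S_i$. The length of this list is
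$$\lambda(d-\lambda+1)+n(d-\lambda)+\lambda^2+\lambda(n-d-1)=nd,$$
so its members are algebraically independent.

Let $i\ne l$. If $S_i\cap S_l=\emptyset$, then $\theta_i+\theta_l$ is positive on $2r$ vectors and vanishes on $\lambda-2$ basis vectors. A perturbation is then positive on $2r+\lambda-2\ge k$ vectors, which is impossible. So there is $j\in S_i\cap S_l$. The functional $\theta_l(y_j)\theta_i-\theta_i(y_j)\theta_l$ vanishes on $\lambda-1$ independent vectors. By algebraic independence it is nonzero on exactly $|S_i\cup S_l|+1$ vectors. This number must be $2r$, whence $S_i=S_l$.

Thus only $\lambda+2r-1$ of the $y_i$ are nonzero, and the other $d-\lambda+1$ points lie on $L$.
\end{proof}

\section{Upper bounds for $m(k,d,\lambda)$}\label{sec:upper}

\subsection{The stretched grid}
We first prove the upper bound in Theorem~\ref{second}. The example and the shape of the recursion are those of \cite{BN}. We avoid the stair-flats used there by carrying an arbitrary extra measure through the induction.

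Fix an integer $M\ge2$. Let $\mu_d$ be the uniform probability measure on
$$\{1\}\times\prod_{i=1}^d\{K_i,K_i^2,\dots,K_i^M\}\subset\R^{d+1}.$$
Put $\beta_{d,\lambda}=\frac{\lambda-1}{2d-\lambda+1}$. For a measure $\nu$ on $\R^\lambda$ of total mass $|\nu|$, let
$$\val(\nu)=\sup_{|\theta|=1}\bigl(2\nu\{z:\ip\theta z>0\}-|\nu|\bigr).$$
The expression inside the supremum is lower semicontinuous in $\theta$.

\begin{lemma}\label{grid}
One can choose $K_1,K_2,\dots>1$ so that, for all $d\ge1$ and $1\le\lambda\le d+1$, all surjective linear maps $\pi:\R^{d+1}\to\R^\lambda$ and all finite measures $\sigma$ on $\R^\lambda\setminus\{0\}$,
$$\val(\pi_*\mu_d+\sigma)\ge\beta_{d,\lambda}(1-|\sigma|)-3d/M.$$
\end{lemma}

\begin{proof}
The kernel of $\pi$ has $\mu_d$-measure at most $1/M$. Taking the better of $\pm\theta$ for a generic $\theta$ gives $\val\ge-1/M$. This settles the cases $\lambda=1$ and $|\sigma|\ge1$. If some $\theta$ is positive on the whole image of the grid, then $\val\ge1-|\sigma|$. This settles $\lambda=d+1$, and also the case where the restriction $\pi'$ of $\pi$ to the first $d$ coordinates is not surjective.

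Let $2\le\lambda\le d$, with $K_1,\dots,K_{d-1}$ already chosen. Suppose that the claim fails for pairs $(\pi_K,\sigma_K)$ along a sequence $K=K_d\to\infty$. Changing coordinates in $\R^\lambda$ and rescaling vectors, we may assume that $\pi_K'$ has orthonormal rows and that $\sigma_K$ lives on the unit sphere. Write $\pi_K(e_{d+1})=a_Kz_K$ with $a_K\ge0$ and $|z_K|=1$. Along a subsequence, $\pi_K'\to\pi'$, $\sigma_K\to\sigma$ weakly, $z_K\to z$, and each $K^ha_K$ with $1\le h\le M$ converges in $[0,\infty]$.

Let $h_0$ and $h_\infty$ be the proportions of indices $h$ with limit $0$ and $\infty$. At most one index has any other limit, so $h_0+h_\infty\ge1-1/M$. Since the half-spaces are open,
$$\liminf\val(\pi_{K*}\mu_d+\sigma_K)\ge\val(\nu)-1/M,\qquad \nu=h_0\pi'_*\mu_{d-1}+h_\infty\delta_z+\sigma.$$
Let $\sigma_1$ be the restriction of $\sigma$ to the complement of $\{\pm z\}$. Put
$$a=h_0-|\sigma_1|,\qquad u=\bigl|h_\infty+\sigma\{z\}-\sigma\{-z\}\bigr|,$$
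so that $a+u\ge1-|\sigma|-1/M$. Let $A=\beta_{d-1,\lambda}$, $B=\beta_{d-1,\lambda-1}$ and $E=3(d-1)/M$.

We apply the induction hypothesis twice, scaled by $h_0$ (for $h_0=0$ we just use that the value is nonnegative). First, equal masses at $z$ and $-z$ cancel for generic $\theta$. Hence $\val(\nu)\ge A(a-u)-E$.

Second, apply it to the image of $h_0\pi'_*\mu_{d-1}+\sigma_1$ in $\R^\lambda/\R z$. This gives a vector $\theta\perp z$. Tilt it slightly towards $z$ or $-z$, so that the atoms at $\pm z$ contribute $u$. Hence $\val(\nu)\ge Ba+u-E$.

For $p=\frac{1-B}{2A+1-B}\in[0,1]$ we have
$$pA+(1-p)B=(1-p)-pA=\frac{A(1+B)}{2A+1-B}=\beta_{d,\lambda}.$$
Averaging the two estimates gives $\val(\nu)\ge\beta_{d,\lambda}(a+u)-E$. So the lower limit above is at least $\beta_{d,\lambda}(1-|\sigma|)-(3d-1)/M$, a contradiction.
\end{proof}

Take $\sigma=0$ and regard the grid as a subset of $\R^d$. Every $(d-\lambda)$-plane then lies in a closed half-space of measure at most $\frac12(1-\beta_{d,\lambda}+3d/M)$. Letting $M\to\infty$ proves the upper bound in Theorem~\ref{second}.

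\subsection{Gaussian clouds}
We now prove the lower bound in Theorem~\ref{main}. We have just seen that $\delta>0$ for $\lambda\ge2$, so we may assume that $d$ is large. We may also assume that $\delta<1/4$.

Put $N=\lceil d\log d\rceil$. Let $p=1$ if $\lambda<4\log^2N$, and otherwise let $p$ be the least even integer that is at least $\log N$. Thus $p\le\lambda/2$. For a small absolute constant $c_0$, put
$$\rho=c_0N^{-p/(\lambda-p)}.$$
Then $\rho\ge c_0/N$ always, and $\rho\ge c_0/e$ when $p>1$.

\begin{lemma}\label{cloud}
There are $x_1,\dots,x_N\in\R^d$ with $\sum_j\ip u{x_j}^2\le4N$ for all unit $u$, and with the following property. Let $y_j=Gx_j+b$, where $G$ is any $\lambda\times d$ matrix with orthonormal rows and $|b|\le5$. Then there is a set $I$ of at least $0.9N$ indices for which $y_i\ne0$ and the vectors $z_i=y_i/|y_i|$ satisfy:
\begin{enumerate}
\item[(a)] the sine of the angle between any two of them is at least $\rho$;
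\item[(b)] a signed sum of $p$ of them, with repetitions allowed, either cancels formally or has norm at least $\rho$;
\item[(c)] $\sum_{i\in I}\ip{z_i}z^2\le CN/(\rho^2\lambda)$ for every unit $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent standard Gaussian points. The first inequality holds with probability tending to one, by the usual bound on the norm of a Gaussian matrix. Put $r=14\rho\sqrt\lambda$. Call $j$ \emph{dependent} if $y_j$ is within distance $r$ of a combination of at most $p$ earlier vectors $y_i$ with coefficients in $[-N^2,N^2]$. The zero combination is allowed.

Fix $(G,b)$. Conditionally on the earlier points, the probability that $y_j$ is within $2r$ of the span of some $p$ earlier vectors is at most
$$N^p\Bigl(\frac{4er^2}{\lambda-p}\Bigr)^{(\lambda-p)/2}\le N^p(C\rho)^{\lambda-p}\le(Cc_0)^{\lambda/2}.$$
So this happens for $N/20$ indices with probability at most $2^N(Cc_0)^{\lambda N/40}$. The pairs $(G,b)$ have an $N^{-10}$-net of size $\exp(C\lambda d\log N)\le\exp(C\lambda N)$. An index that is dependent for $(G,b)$ satisfies the $2r$ condition at a nearest net point. If $c_0$ is small, a union bound therefore gives points for which every $(G,b)$ has fewer than $N/20$ dependent indices.

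Since $\sum_j|Gx_j|^2\le4\lambda N$, fewer than $N/20$ indices have $|y_j|>14\sqrt\lambda$. Let $I$ consist of the indices of neither kind. Then $r<|y_i|\le14\sqrt\lambda$ on $I$. If (a) or (b) failed, the largest index involved would be dependent, with coefficients at most $p/\rho\le N^2$ in absolute value. Finally, (c) follows from $\sum_j\ip{y_j}z^2\le58N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Replace each $x_j$ by $K\ge2$ points within distance $1/K$ of it, in general position. The resulting set has a plane $\{G_Kx+b_K=0\}$ of depth at least $(\frac12-\delta)NK$, where $G_K$ has orthonormal rows. We have $|b_K|\le5$. Indeed, otherwise three quarters of the clouds would lie strictly on one side of the hyperplane $\ip{b_K}{G_Kx+b_K}=0$.

At most $d$ points lie on the plane. Give mass $1/K$ to the direction of $G_Kx+b_K$ for each other point $x$, and let $K\to\infty$ along a subsequence on which $G_K$, $b_K$ and these measures converge. With $I$ and $z_i$ as in Lemma~\ref{cloud}, the limit measure on $S^{\lambda-1}$ is
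$$\nu=\sum_{i\in I}\delta_{z_i}+\nu_0,\qquad|\nu_0|\le N-|I|\le0.1N.$$
The bound on the depth shows that
$$f(g)=\int\sgn\ip gz\,d\nu(z)\quad\text{satisfies}\quad|f|\le t:=2\delta N\quad\text{almost everywhere.}$$
Put $\omega=2\sqrt{10p\log N}/\rho$, so that $e^{-\omega^2\rho^2/8}=N^{-5p}$. Say that a unit vector $z$ is \emph{near} $z_i$ if the sine of their angle is less than $\rho/2$. By (a), each $z$ is near at most one $z_i$. From now on $g$ is a standard Gaussian vector in $\R^\lambda$.

\smallskip
\emph{Case $p=1$.} Let
$$\psi(x)=\frac1\omega\int_\omega^{2\omega}\sin(ux)\,du,\qquad S(g)=\sum_{i\in I}\psi(\ip g{z_i}).$$
We have $2\,\E\sin(u\ip g{z_i})\sin(u'\ip g{z_j})=e^{-|uz_i-u'z_j|^2/2}-e^{-|uz_i+u'z_j|^2/2}$. Hence each diagonal term of $\E S^2$ is at most $C/\omega$, and by (a) every other term is at most $N^{-5}$. So $\E S^2\le CN/\omega$.

For $s=\ip z{z_i}$ we have
$$\E\sgn\ip gz\sin(u\ip g{z_i})=e^{-u^2(1-s^2)/2}Q(us),\qquad Q(a)=\E\sgn(\xi)\sin(a\xi).$$
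The function $Q$ is odd, and $aQ(a)\to\sqrt{2/\pi}$ as $a\to\infty$. For $u\in[\omega,2\omega]$, the expectation is therefore $Q(u)\ge c/\omega$ when $z=z_i$. Its absolute value is at most $2Q(u)$ when $z$ is near $z_i$, and at most $N^{-5}$ otherwise. Thus
$$\E fS\ge(0.9-0.2)cN/\omega-N^{-3}.$$
By Cauchy--Schwarz, $t\ge c\sqrt{N/\omega}$, that is,
$$\delta\ge c\,N^{-\lambda/(2\lambda-2)}(\log N)^{-1/4}\ge c\,d^{-\lambda/(2\lambda-2)}(\log d)^{-5/4}.$$
This suffices, since $\sqrt\lambda\le2\log N$.

\smallskip
\emph{Case $p>1$.} Let
$$F(h)=\E f(h+g/\omega)=\int\varphi(\omega\ip hz)\,d\nu(z),\qquad v(g)=\sum_{i\in I}\cos(\omega\ip g{z_i})\,z_i.$$
Then $|F|\le t$ everywhere. For $s=\ip z{z_i}$, a Gaussian integral gives
$$\E\,\omega\varphi'(\omega\ip gz)\cos(\omega\ip g{z_i})=\kappa\exp\Bigl(-\frac{\omega^2(1-s^2)}2-\frac{\omega^2s^2}{2(\omega^2+1)}\Bigr),$$
where $\kappa=\sqrt{2/\pi}\,\omega/\sqrt{\omega^2+1}\in[\frac12,1]$. Separating near pairs from the others, we get
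\begin{equation}\label{grad}
\E\ip{\nabla F(g)}{v(g)}\ge\kappa(0.9e^{-1/2}-0.1)N-N^{-3}\ge cN.
\end{equation}

Next, expand $\E\ip{v(g)}z^p$ in exponentials, for a unit vector $z$. The formally cancelling terms add up to the $p$th moment of the same sum with independent uniform phases. By (b), the others add up to at most $N^pN^{-5p}$ in absolute value. Khintchine's inequality and (c) give
$$\E\ip{v(g)}z^p\le(CpN/\lambda)^{p/2}.$$
Also $\|\varphi^{(p)}\|_\infty\le\frac1\pi\int|u|^{p-1}e^{-u^2/2}du\le p^{p/2}$. Let $P$ be the Taylor polynomial of degree $p-1$ of $x\mapsto F(g+xv(g))$ at $0$, and let $R(g)$ be its largest error on $[-a,a]$. Then
$$\E R\le\frac{(a\omega)^pp^{p/2}}{p!}\,N(CpN/\lambda)^{p/2}\le N\bigl(Ca\omega\sqrt{N/\lambda}\bigr)^p\le1$$
for $a=c\sqrt{\lambda/N}/\omega$. Bernstein's inequality for polynomials gives $|P'(0)|\le(p/a)(t+R(g))$. Comparing with \eqref{grad},
$$t+1\ge cNa/p\ge c\sqrt{\lambda N}/\log^2N.$$
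Hence $\delta\ge c\sqrt{\lambda/d}\,(\log d)^{-5/2}$, which is enough.
\end{proof}

\section{Lower bounds for $m(k,d,\lambda)$}\label{sec:lower}

It remains to prove the upper bound in Theorem~\ref{main} and the lower bound in Theorem~\ref{second}. We may assume that $d$ is large, since $\gamma\ge1/(\lambda+1)$ by Rado's theorem.

Put $D=d+1$, and let $X\subset\R^d$ be a set of $n\ge D$ points in general position. Any $D$ of the vectors $(1,x)$ are independent. By Forster's theorem \cite{Fo}, there is an invertible matrix $A$ such that the uniform probability measure $\mu$ on the unit vectors $A(1,x)/|A(1,x)|$ satisfies
$$\int uu^{T}\,d\mu(u)=\tfrac1D\,\mathrm{Id}.$$
Random projections in this position were used by Klartag \cite{Kl}.

It is enough to find a $\lambda\times D$ matrix $G$ with
\begin{equation}\label{goal}
\mu\{u:\ip\theta{Gu}>0\}\ge a>0\qquad\text{for all }\theta\in S^{\lambda-1}.
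\end{equation}
Indeed, no nontrivial combination of the coordinates of $x\mapsto GA(1,x)$ is then constant. So the zero set of this map is a $(d-\lambda)$-plane, and its depth is at least $an$.

Let $\Xi$ be a standard Gaussian $\lambda\times D$ matrix and let $g$ be standard Gaussian in $\R^\lambda$. The geometric Brascamp--Lieb inequality \cite{Ball,Barthe}, applied to the subspaces $\R^\lambda\otimes u$ with weights $D/n$, states that
\begin{equation}\label{BL}
\E\exp\Bigl(D\int h_u(\Xi u)\,d\mu(u)\Bigr)\le\exp\Bigl(D\int\log\E e^{h_u(g)}\,d\mu(u)\Bigr)
\end{equation}
for all bounded measurable functions $h_u:\R^\lambda\to\R$.

\subsection{Random planes}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main} for $\lambda>\log D$]
For fixed $\theta$, inequality \eqref{BL} and Hoeffding's lemma show that
$$\mu\{u:\ip\theta{\Xi u}>1/D\}\ge\tfrac12-\tfrac1D-s$$
except with probability $e^{-2Ds^2}$. Also $\|\Xi\|\le2D$ with probability at least $3/4$. Take a union bound over a $1/(2D^2)$-net of $S^{\lambda-1}$ of size at most $(6D^2)^\lambda$. This gives \eqref{goal} with $a=\frac12-C\sqrt{\lambda\log D/D}$. In the present range $d^{-1/(2\lambda-2)}\ge c$, so the bound follows.
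\end{proof}

The next argument is the familiar passage from almost Euclidean sections to neighborliness; compare \cite{LN}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{second}]
For $j=1$ use Rado's theorem. Let $j\ge2$ and $a=cj/(D\log(eD/j))$. Let $\Sigma$ be the closed set of unit vectors $w\in\R^D$ with $\int\ip wu\,d\mu=0$ and $\mu\{\ip wu>0\}\le a$. For $w\in\Sigma$, Cauchy--Schwarz gives $\int|\ip wu|\,d\mu\le2\sqrt{a/D}$. So, for $g\in\R^D$ and $s>0$,
$$\ip gw=D\int\ip gu\ip wu\,d\mu\le2s\sqrt{aD}+\sqrt D\,\bigl\|(|\ip gu|-s)_+\bigr\|_{L^2(\mu)}.$$
Taking $g$ Gaussian and $s=\sqrt{2\log(1/a)}$, we get $\E\sup_{w\in\Sigma}\ip gw\le C\sqrt{aD\log(1/a)}$. For small $c$, this is less than the expected norm of a standard Gaussian vector in $\R^{j-1}$. By Gordon's theorem \cite{Go}, this inequality implies that some subspace of codimension $j-1$ misses $\Sigma$. That subspace contains a $\lambda$-dimensional one on which $\int\ip wu\,d\mu=0$. A basis of the latter, used as the rows of $G$, gives \eqref{goal}.
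\end{proof}

\subsection{Small codimension}
Assume now that $2\le\lambda\le\log D$, and put
$$b=2-\frac2\lambda\in[1,2),\qquad\eps=D^{-1/b}\log^{15}D,\qquad K=\log^4D.$$
We shall prove \eqref{goal} with $a=\frac12-C\eps\log^4D$.

The plan is to keep an antipodal family of matrices and to balance the signs at finer and finer scales. Each round halves the dimension of the family, and with it the mass that still has to be balanced. This is a topological analogue of Beck's partial coloring method \cite{Beck}. We need four lemmas.

A \emph{$q$-carrier} is a finite simplicial complex $Y$ of dimension at most $q$, with a free simplicial involution, such that every odd continuous map $Y\to\R^q$ has a zero. By the Borsuk--Ulam theorem, $S^q$ is one. The first lemma is standard.

\begin{lemma}\label{cut}
Let $Y$ be a $q$-carrier and let $\Phi:Y\to\R^l$ be odd and continuous, with $l\le q$. Every neighborhood of the zero set of $\Phi$ contains a $(q-l)$-carrier.
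\end{lemma}

\begin{proof}
Subdivide $Y$ and approximate $\Phi$ by a generic odd map $\Phi'$ that is linear on simplices. Its zero set $Y'$ is a polyhedron of dimension at most $q-l$ inside the given neighborhood. Suppose that an odd map $Y'\to\R^{q-l}$ has no zero. Extend it to $Y$ and take the odd part $\Psi$ of the extension. Then $(\Phi',\Psi)$ has no zero, a contradiction.
\end{proof}

The combination of the Johnson--Lindenstrauss and Kirszbraun theorems in the next proof is taken from Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW}.

\begin{lemma}\label{encode}
Suppose that $Z=-Z\subset\R^M$ is covered by $e^H$ balls of radius $r$ in the norm $\|\cdot\|_\infty$, where $H\ge1$. Then there is an odd continuous map $\Lambda:\R^M\to\R^l$, with $l\le CH$, that has no zero $z\in Z$ with $\|z\|_\infty\ge5r\log(4M)$.
\end{lemma}

\begin{proof}
Put $\beta=1/(10r)$, and let $v(z)\in\R^{2M}$ be the unit vector in the direction of $(e^{\beta z_i},e^{-\beta z_i})_{i\le M}$. Differentiation shows that $v$ is $\beta$-Lipschitz from $\ell_\infty$ to $\ell_2$. If $\|z\|_\infty\ge5r\log(4M)$, then
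$$\ip{v(z)}{v(-z)}\le2Me^{-2\beta\|z\|_\infty}\le\tfrac12,$$
so $|v(z)-v(-z)|\ge1$.

By the Johnson--Lindenstrauss lemma, the images under $v$ of the centers of the balls can be mapped into $\R^l$ so that all distances are multiplied by factors in $[1,2]$. By Kirszbraun's theorem, this map has a $2$-Lipschitz extension $P$. Put $\Lambda(z)=P(v(z))-P(v(-z))$. For $z\in Z$ as above, comparison with centers close to $z$ and $-z$ gives $|\Lambda(z)|\ge1-6\beta r>0$.
\end{proof}

\begin{lemma}\label{entropy}
Let $T\subset S^{\lambda-1}$ have $M\ge1/\eps$ elements, and let $\eps\le\alpha\le1$. Let $\mathcal K_\alpha\subset\R^T$ consist of the vectors $\bigl(\int\sgn\ip\theta z\,d\nu(z)\bigr)_{\theta\in T}$, where $\nu$ is an absolutely continuous measure on $\R^\lambda$ of mass at most $\alpha$. Then $\mathcal K_\alpha$ is covered by $\exp(C\lambda(\alpha/\eps)^b\log^3M)$ balls of $\|\cdot\|_\infty$-radius $C\eps$.
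\end{lemma}

\begin{proof}
After rounding the mass to a multiple of $\eps$, it suffices to describe the vector $f$ of a probability measure $\nu$ to accuracy $C\zeta$, where $\zeta=\eps/\alpha$.

Put $s=\lfloor\zeta^{-2/\lambda}\rfloor$. Consider the pairs $\theta,\theta'\in T$ whose signs differ on a set of $\nu$-measure at least $3(\log M)/s$. With positive probability, $s$ independent samples from $\nu$ distinguish all these pairs. The signs at these samples divide $T$ into at most $2s^{\lambda-1}\le2\zeta^{-b}$ classes. Let $\theta^*$ be the first element of the class of $\theta$, in a fixed order on $T$.

The variable $\sgn\ip\theta z-\sgn\ip{\theta^*}z$ has variance at most $12(\log M)/s$. By Bernstein's tail inequality, some second sample, of size $s'=\lceil\zeta^{-b}\log^2M\rceil$, estimates all the differences $f(\theta)-f(\theta^*)$ to within
$$C\Bigl(\frac{\log M}{\sqrt{ss'}}+\frac{\log M}{s'}\Bigr)\le C\zeta.$$
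So it is enough to record the values $f(\theta^*)$, rounded to multiples of $\zeta$, and the sign patterns on $T$ of the $s+s'$ sample points. Each point has at most $2M^{\lambda-1}$ possible patterns, and $s\le\zeta^{-b}$. The bound follows.
\end{proof}

A \emph{$w$-slab} of a matrix $G$ is a set $\{u:|\ip\theta{Gu}|\le w\}$ with $\theta\in S^{\lambda-1}$. Call $G$ \emph{$(w,\alpha)$-spread} if, after deleting a set of $\mu$-measure at most $\alpha$, every $w$-slab has measure at most $\eps$.

\begin{lemma}\label{perturb}
Let $Y$ be a $q$-carrier with $1\le q\le D$, and let $D^{-20\log D}\le\sigma\le1$. Let $G:Y\to\R^{\lambda\times D}$ be odd and continuous with $\|G\|\le1$. Then there is an odd continuous map $G'$ with $\|G'-G\|\le\sigma$, all of whose values are $(\sigma D^{-5},Kq/D)$-spread.
\end{lemma}

\begin{proof}
Put $w=\sigma D^{-5}$, $\alpha=Kq/D$ and $s=\lceil\alpha/\eps\rceil$. We may assume $\alpha<1$, so that $s\le D$. A matrix is $(w,\alpha)$-spread if every union of $s$ of its $w$-slabs has measure less than $\alpha$. To see this, delete slabs of remaining measure more than $\eps$ for as long as possible; fewer than $s$ are deleted.

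\smallskip
\emph{One simplex.} Fix a matrix $B$ with $\|B\|\le1$, and take independent standard Gaussian matrices $\Xi_0,\dots,\Xi_q$. We speak of \emph{failure} if some $\|\Xi_i\|$ exceeds $D$, or if, for some convex combination $\Xi$ of the $\Xi_i$, the matrix $B+\sigma\Xi/D$ has $s$ $2w$-slabs whose union has measure at least $\alpha$.

The first event has probability at most $e^{-cD^2}$. For the second, restrict the convex coefficients to a $D^{-5}$-net in $\ell_1$ and the normals of the slabs to a $w/2$-net, and replace $2w$ by $4w$. For a fixed choice, each number $\ip\theta{(B+\sigma\Xi/D)u}$ is Gaussian with standard deviation at least $\sigma D^{-2}$. So each $u$ lies in the union with probability at most $4swD^2/\sigma\le1/D$. Apply \eqref{BL} to the indicator functions of these events. The union then has measure at least $\alpha$ with probability at most $e^{2-\alpha D}$. Hence failure has probability at most
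$$p_0=e^{-cD^2}+\exp\bigl(2-\alpha D+Cq\log D+s\lambda\log(6/w)\bigr).$$
Now $\lambda\log(6/w)\le C\log^3D$, $\eps D\ge\log^{15}D$ and $\alpha D=q\log^4D$. Therefore $p_0<(q+1)^{-(q+1)}$.

\smallskip
\emph{Gluing.} Subdivide $Y$ so that $G$ varies by at most $w$ on each simplex. We choose a matrix $\Xi_\Gamma$ for each simplex $\Gamma$, in order of increasing dimension, with $\Xi_{-\Gamma}=-\Xi_\Gamma$.

The \emph{risk} of a chain $\Gamma_0\subsetneq\dots\subsetneq\Gamma_l$ is the probability of failure when $B$ is the value of $G$ at the barycenter of $\Gamma_0$, the matrices $\Xi_i=\Xi_{\Gamma_i}$ are fixed for $i\le l$, and the remaining $\Xi_i$ are random. Let $S(\Gamma)$ be the total risk of the chains ending in $\Gamma$. If $\Xi_\Gamma$ is drawn from the Gaussian distribution, then
$$\E S(\Gamma)\le p_0+\sum_{\Gamma'\subsetneq\Gamma}S(\Gamma').$$
Fix $\Xi_\Gamma$ so that $S(\Gamma)$ satisfies this bound. By symmetry, its negative serves for $-\Gamma$. Inductively, $S(\Gamma)$ is at most $p_0$ times the number of chains ending in $\Gamma$, and that number is at most $(q+1)^{q+1}$. So every chain has risk less than $1$, and its matrices can be completed to a tuple without failure.

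Let $\Xi(y)$ interpolate the $\Xi_\Gamma$ linearly on the barycentric subdivision, and put $G'=G+\sigma\Xi/D$. On the simplex given by a chain we have $\|G-B\|\le w$. So each $w$-slab of $G'(y)$ lies in a $2w$-slab of $B+\sigma\Xi(y)/D$, and $G'$ has the required properties.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main} for $\lambda\le\log D$]
Put
$$q_i=2^{\lfloor\log_2D\rfloor-i},\qquad\alpha_i=2Kq_i/D,\qquad\eta_i=D^{-8i},\qquad F_i(G,\theta)=\int\varphi\bigl(\ip\theta{Gu}/\eta_i\bigr)\,d\mu(u).$$
Let $t=C\eps\log^3D$ with $C$ large. We construct $q_i$-carriers $Y_i$ and odd continuous maps $G_i:Y_i\to\R^{\lambda\times D}$ such that, for all $y\in Y_i$:
\begin{enumerate}
\item[(i)] $\|G_i(y)\|\le\sum_{l<i}\eta_l/D$;
\item[(ii)] $G_i(y)$ is $(2D\eta_i,\alpha_i)$-spread;
\item[(iii)] $|F_i(G_i(y),\theta)|\le it$ for all $\theta\in S^{\lambda-1}$.
\end{enumerate}
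We start with $Y_0=S^{q_0}$ and $G_0=0$, which is allowed because $\alpha_0\ge1$. We stop as soon as $\alpha_i\le\eps$. Before that, $q_i>\eps D/(2K)\ge2$.

Suppose that $\alpha_i>\eps$. Apply Lemma~\ref{perturb} to $G_i$ with $\sigma=\eta_i/D$. The resulting map $G'$ satisfies (i) and (ii) for $i+1$. Since $\varphi$ is $1$-Lipschitz, replacing $G_i$ by $G'$ changes $F_i$ by at most $1/D$. Let $T$ be an $(\eta_{i+1}/D)$-net of $S^{\lambda-1}$ with $M\ge D$ elements and $\log M\le C\log^3D$. Consider the odd continuous map
$$\Delta:Y_i\to\R^T,\qquad\Delta(y)=\bigl(F_{i+1}(G'(y),\theta)-F_i(G'(y),\theta)\bigr)_{\theta\in T}.$$

Fix $y$, and let $U$ be the deleted set in (ii) for $G_i(y)$. Each $D\eta_i$-slab of $G'(y)$ lies in a $2D\eta_i$-slab of $G_i(y)$. Outside the slab, the two integrands differ by at most $e^{-D^2/2}$. So the complement of $U$ contributes at most $2\eps$ to each coordinate of $\Delta(y)$. On $U$ we use the identity
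$$\varphi(\ip\theta z/\eta)=\E\sgn\ip\theta{z+\eta g},$$
with $g$ standard Gaussian in $\R^\lambda$. It shows that the contribution of $U$ lies in $\mathcal K_\alpha-\mathcal K_\alpha$, where $\alpha=\min(\alpha_i,1)$.

By Lemma~\ref{entropy}, $\Delta(Y_i)$ is covered by $e^H$ balls of radius $C\eps$. Since $b\ge1$, we have $\alpha^b\le\alpha_i$ and $\eps^{-b}\le D/\log^{15}D$. Therefore we can take
$$1\le H\le C\alpha_i\eps^{-b}\log^{10}D\le Cq_i/\log D.$$
For large $D$, Lemma~\ref{encode} gives an odd map $\Lambda$ into $\R^{q_i/2}$ such that $\|\Delta(y)\|_\infty<t/2$ at all zeros of $\Lambda\circ\Delta$. By Lemma~\ref{cut}, this inequality holds on some $q_{i+1}$-carrier $Y_{i+1}\subset Y_i$. Let $G_{i+1}$ be the restriction of $G'$ to it. Passing from $T$ to the whole sphere costs at most $2/D$, so (iii) holds for $i+1$.

When the process stops, $i\le\log_2D$. Take any $y\in Y_i$ and put $G=G_i(y)$. By (ii), every $2D\eta_i$-slab of $G$ has measure at most $2\eps$. With (iii), this gives
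$$\Bigl|\int\sgn\ip\theta{Gu}\,d\mu\Bigr|\le it+3\eps\qquad\text{and}\qquad\mu\{\ip\theta{Gu}=0\}\le2\eps$$
for all $\theta$. So \eqref{goal} holds with $a=\frac12-C\eps\log^4D$, and
$$\delta(d,\lambda)\le C(\log d)^{19}d^{-\lambda/(2\lambda-2)}.\qedhere$$
\end{proof}

\end{document}
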